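\documentclass[fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\S}{\mathbf S}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{Sharp conditions for strong switchover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
An SIR epidemic on a graph shows strong switchover if seeding a central region
infects macroscopically more nodes than uniform seeding at one infection rate,
and macroscopically fewer at another. Keliger, Lov\'asz, M\'ori and \'Odor proved
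that this happens when the center is a strong expander, the degrees have bounded
second moment, and the seeds form a suitable positive fraction of the nodes. We
replace expansion by edge-connectivity and the moment bound by uniform
integrability, and we allow unbounded average degrees. The resulting criterion
consists of two inequalities, one for the connectivity and one for the number of
seeds, and we show that both are exact. We also address the question of sublinear
seed sets. In a sparse graph with an expanding center of linear size, no periphery
can produce strong switchover with $1\ll k\ll n$ seeds. For centers made of weakly
linked towns, we give deterministic conditions that do produce it, for any such $k$.
\end{abstract}

\section{Introduction}

Consider a contact network with a dense central region and a sparser periphery,
and start an epidemic from $k$ random nodes. Is it worse if these seeds are drawn
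from the center or from the whole network? The answer can depend on the infection
rate. A weakly infectious disease profits from the many contacts of central nodes.
A strongly infectious one reaches the center anyway, and profits from seeds in
places it would otherwise miss. This reversal is called \emph{switchover}.

The effect was discovered by \'Odor, Czifra, Komj\'athy, Lov\'asz and Karsai
\cite{OCKLK,OCKLK2}. Keliger, Lov\'asz, M\'ori and \'Odor \cite{KLMO} proved it for
general graphs under deterministic hypotheses. Their main theorem, quoted below as
Theorem~\ref{t:old}, concerns \emph{strong} switchover, where both differences are
proportional to the number $n$ of nodes. We know of no later improvement of it.

We use the same model as these papers. A node is infectious for one time step,
during which it infects each susceptible neighbor independently with probability
$\beta$, and it is immune afterwards. Equivalently, each edge is declared
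\emph{open} independently with probability $\beta$, and a node is infected if an
open path joins it to a seed \cite{OCKLK2}.

Suppose that the center has $cn$ nodes, average degree $d$ and edge-connectivity
$\lambda$, that peripheral nodes have average degree $b$, and that there are $sn$
seeds. In Section~\ref{sec:strong} we show that, in the absence of hubs, strong
switchover occurs if
\begin{equation}\label{eq:criterion}
\lambda>b\qquad\text{and}\qquad \frac{s}{1-s}<c\Big(1-\frac bd\Big)
\end{equation}
(Theorem~\ref{t:main}). No expansion is needed, so the result covers lattices and
other geometric graphs. In the setting of \cite{KLMO}, it extends the seed range
from $s\le c(1-c)/2$ to $s\le c/(2+c)$, which is optimal.

Section~\ref{sec:sharp} contains the converse. For all parameter values with
$\lambda\ge2$ and $d\ge\max\{\lambda,3\}$ that violate \eqref{eq:criterion},
including the cases of equality, there are graphs without strong switchover
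(Theorem~\ref{t:exact}). The condition on hubs cannot be omitted either.

The concluding section of \cite{KLMO} asks for conditions on the periphery that
yield strong switchover with few seeds, such as $\sqrt n$ or $\log n$. In
Section~\ref{sec:few} we show that for sparse graphs there are none, as long as the
center is an expander of linear size (Theorem~\ref{t:nofew}). In
Section~\ref{sec:appl} we apply our connectivity estimate to obtain conditions on
the center and the periphery together that do suffice (Theorem~\ref{t:towns}).

\medskip

{\bf Relationship with network reliability and percolation.} From \cite{KLMO} we
take the overall plan: a first order expansion for small $\beta$, and a sum over
components, with the gain coming from isolated peripheral nodes, for large $\beta$.
In place of expansion we use the random contraction process, with which Lomonosov
and Polesskii \cite{LP} and Karger \cite{Karger} control the number of components
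of a percolated graph. Counting components would lose a factor of $2$ in
\eqref{eq:criterion}; we avoid this by weighting them with a negative power of their
size. Theorem~\ref{t:nofew} is related to work on the giant component of expanders
\cite{ABS04,ABS23}. Its proof combines the short disjoint paths of Alon, Benjamini
and Stacey \cite{ABS04} with the influence bound of O'Donnell and Servedio
\cite{OS}, in the spirit of Aizenman, Kesten and Newman \cite{AKN}.
Lemma~\ref{l:core} is a finite form of an argument of Benjamini and Schramm
\cite{BS}.

\section{Results}

\subsection{Notation and setup}

Throughout, $G=(V,E)$ is a simple graph with $n$ nodes. The \emph{center} is a set
$C\subset V$ of size $r=cn$, and $P=V\setminus C$ is the \emph{periphery}. We write
$d$ for the average degree of the induced graph $G[C]$, and $b$ for the average over
$v\in P$ of the degree of $v$ in $G$. The number of edges spanned by a set $X$ is
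$e(X)$.

The open edges form the graph $G^\beta$, and $\gamma=1-\beta$. We identify
components with their node sets, and write $G^\beta(S)$ for the union of the
components that meet $S$. Let $k=sn$ with $1\le k\le r$. The seed sets $\S_C$ and
$\S_V$ are uniform random $k$-subsets of $C$ and $V$, independent of $G^\beta$. Put
\[
\Delta(\beta)=\E|G^\beta(\S_C)|-\E|G^\beta(\S_V)|,\qquad
\sigma=\frac kr=\frac sc,\qquad \kappa=1-s-\sigma .
\]
We often use the identity $c(\sigma-s)=s(1-c)$.

Asymptotic statements refer to a sequence of triples $(G,C,k)$ with $n\to\infty$.
We suppress the index, and all parameters may vary along the sequence unless they
are called fixed. The next two definitions come from \cite{KLMO}.

\begin{definition}
A sequence exhibits \emph{strong switchover} if there is a fixed $\delta>0$ such
that, for all large $n$, some $\beta_1,\beta_2\in(0,1)$ satisfy
$\Delta(\beta_1)\ge\delta n$ and $\Delta(\beta_2)\le-\delta n$.
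\end{definition}

\begin{definition}
A graph $H$ has \emph{edge-expansion} $(a,q)$ if at least $a|X|$ edges leave each
node set $X$ with $q|H|<|X|\le|H|/2$. We call a sequence an \emph{$a$-expander} if,
for each fixed $q>0$, all but finitely many of its members have edge-expansion
$(a,q)$.
\end{definition}

\begin{theorem}[{\cite{KLMO}, Theorem 2.14 of the arXiv version}]\label{t:old}
Fix $\eps>0$ and $b_{\max}$. Suppose that $b\le b_{\max}$, that $c\le1-\eps$, and
that $G[C]$ is a $(b_{\max}+\eps)$-expander. If $\eps\le s\le c(1-c)/2$ and
$\sum_v\deg(v)^2=O(n)$, then the sequence exhibits strong switchover.
\end{theorem}

\subsection{Strong switchover}\label{sec:strong}

For small $\beta$ we use a first order estimate whose error term involves only a
truncated second moment.

\begin{lemma}\label{l:small}
For every $\beta$,
\[
\Delta(\beta)\ge\beta\Big(s(1-c)\big(d\kappa-b(1-s)\big)n-\frac{|E|}{n}
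-2\sum_{v\in V}\deg(v)\min\{1,\beta\deg(v)\}\Big).
\]
\end{lemma}

The error is controlled by the following condition, which says that the degrees,
divided by their mean, are uniformly integrable.

\begin{definition}
A sequence is \emph{hub-free} if for every $\theta>0$ there is a $T$ such that, for
large $n$, the degrees exceeding $T|E|/n$ add up to at most $\theta|E|$.
\end{definition}

If $|E|=\Omega(n)$, then a bounded moment of any fixed order greater than $1$
implies this. Sequences with unbounded average degree can be hub-free too.

For large $\beta$ we need the center to have few small cuts. For a multigraph $H$
and a positive integer $\lambda$, let $\omega_\lambda(H)$ be the maximum of
$\sum_i1/|X_i|$ over all families of disjoint nonempty node sets $X_i$, each of which
is left by fewer than $\lambda$ edges of $H$.

\begin{definition}
A sequence of multigraphs $H$ with $|H|\to\infty$ is \emph{almost
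$\lambda$-edge-connected} if $\omega_\lambda(H)=o(|H|)$. Equivalently, for each fixed
$\ell$, every family as above has only $o(|H|)$ members of size at most $\ell$.
\end{definition}

\begin{remark}\label{r:conn}
A $\lambda$-edge-connected graph has $\omega_\lambda(H)=1/|H|$. Also, every
$a$-expander is almost $\lceil a\rceil$-edge-connected. Otherwise, along a
subsequence, there are linearly many disjoint sets of bounded size, each left by
fewer than $a$ edges. A suitable union $X$ of these has linear size, has at most
$|H|/2$ nodes, and is left by fewer than $a|X|$ edges.
\end{remark}

\begin{lemma}\label{l:large}
Let $p\ge1$, $\mu=1-2^{-p-1}$ and $A=\max_{x>0}x^{p+1}e^{-sx}$. For every $\beta$
and $\lambda$,
\[
\Delta(\beta)\le A\big(\gamma^{\mu\lambda}r+\omega_\lambda(G[C])\big)
-s(1-c)\gamma^b n .
\]
\end{lemma}

Since $\mu$ can be arbitrarily close to $1$, the two lemmas lead to our main result.

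\begin{theorem}\label{t:main}
Fix $\eps>0$. Consider a hub-free sequence in which $G[C]$ is almost
$\lambda$-edge-connected, $s\ge\eps$ and $c\le1-\eps$. If
\[
\lambda\ge(1+\eps)b\qquad\text{and}\qquad
\frac{s}{1-s}\le c\Big(1-\frac bd\Big)-\eps ,
\]
then the sequence exhibits strong switchover, with $\beta_1<\beta_2$. None of $b$,
$d$ and $\lambda$ needs to be bounded.
\end{theorem}

For example, take a large rhombus of the triangular lattice as the center and a
large rectangle of the square lattice as the periphery, joined by a matching along
their boundaries. Every finite nonempty set in the triangular lattice is left by at
least $6$ edges, so $\lambda=6$, $d\to6$ and $b\to4$. For fixed $c$, strong switchover
occurs for each fixed $0<s<c/(3+c)$, although the center has no expansion.

\begin{corollary}\label{c:old}
Theorem~\ref{t:old} holds for all hub-free sequences, with no second moment bound,
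in the range $\eps\le s\le c/(2+c)$. For all fixed $c$ and $s$ with
$c/(2+c)<s<c<1$ it fails, even with a bounded second moment.
\end{corollary}

Note that $c(1-c)/2<c/(2+c)$. As $c\to1$, the old bound tends to $0$ and the new one
to $1/3$.

\subsection{Sharpness}\label{sec:sharp}

We say that a sequence has \emph{type} $(\lambda,d,b,c,s)$ if it is hub-free, $G[C]$
is almost $\lambda$-edge-connected, and its other four parameters converge to the
given values. Since almost all nodes of $G[C]$ have degree at least $\lambda$, this
forces $d\ge\lambda$.

\begin{theorem}\label{t:exact}
Fix an integer $\lambda\ge2$ and real numbers $d\ge\max\{\lambda,3\}$, $b>0$ and
$0<s<c<1$. All sequences of type $(\lambda,d,b,c,s)$ exhibit strong switchover if and
only if \eqref{eq:criterion} holds. When it does not hold, there is a counterexample
whose degrees have bounded second moment.
\end{theorem}

The next proposition shows that $c$ must stay away from $1$, and that a bounded
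first moment is not a substitute for hub-freeness.

\begin{prop}\label{p:hubs}
{\rm(a)} For every graph and every $\beta$ we have $\Delta(\beta)\le(1-c)n$.

{\rm(b)} Fix integers $a>b\ge1$. Let $G[C]=K_{a,r-a}$, and join each peripheral node
to $b$ nodes of the class of size $a$. Then $|E|\le an$ and $G[C]$ is an
$(a-\frac12)$-expander, but $\Delta(\beta)\le a/s$ for every $\beta$.
\end{prop}

\subsection{Small seed sets}\label{sec:few}

The remaining hypothesis is $s\ge\eps$. When the number of seeds tends to infinity,
it is necessary for \emph{every} sparse sequence with a macroscopic expanding center.

\begin{theorem}\label{t:nofew}
Fix $a,\eps>0$. Suppose that $|E|=O(n)$, that $c\ge\eps$, and that $G[C]$ is an
$a$-expander. If $k\to\infty$ and $k=o(n)$, then
$\sup_\beta\Delta(\beta)=o(n)$. In particular, there is no strong switchover.
\end{theorem}

The proof shows that a macroscopic advantage of central seeding requires a positive
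fraction of the \emph{center} to lie in components of size $\Theta(n/k)$. Expansion
rules this out. Edge-connectivity does not, and we exploit this in
Section~\ref{sec:appl}.

\section{Proofs}

We begin with a formula for $\Delta$. Let $\pi_V(K)$ and $\pi_C(K)$ be the
probabilities that $\S_V$ and $\S_C$ miss a given set $K$. Then
\begin{equation}\label{eq:sum}
\Delta(\beta)=\E\sum_K w(K),\qquad w(K)=|K|\big(\pi_V(K)-\pi_C(K)\big),
\end{equation}
where $K$ runs over the components of $G^\beta$. We have $w(K)\ge0$ for
$K\subseteq C$ and $w(K)\le0$ for $K\subseteq P$. A single central node has weight
$\sigma-s$, and a single peripheral node has weight $-s$. Moreover,
\[
\pi_V(K)\le e^{-s|K|},\qquad 1-\sigma|K\cap C|\le\pi_C(K)\le e^{-\sigma|K\cap C|}.
\]
Since $\pi_V-\pi_C\le\pi_V(1-\pi_C)$, it follows that
\begin{equation}\label{eq:w}
w(K)\le|K|e^{-s|K|}\qquad\text{and}\qquad
w(K)\le\frac{|K\cap C|}{c}\,s|K|e^{-s|K|}.
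\end{equation}

If $B$ is a union of components of $G$, let $\Delta_B(\beta)$ be the part of
\eqref{eq:sum} that comes from the sets $K\subseteq B$, and let
$F_B(\beta)=\Delta_B(\beta)-\Delta_B(0)$. Thus $F_B$ is the difference between the
expected numbers of infected non-seeds in $B$ under the two seedings, and
$F_V=\Delta$. A component of $G^\beta$ has no more infected non-seeds than open
edges, so
\begin{equation}\label{eq:trivial}
|F_B(\beta)|\le\beta e(B).
\end{equation}
Finally, the identity
\begin{equation}\label{eq:slope}
d\kappa-b(1-s)=\frac{d(1-s)}{c}\Big(c\Big(1-\frac bd\Big)-\frac s{1-s}\Big)
\end{equation}
shows that the second inequality in \eqref{eq:criterion} means $d\kappa>b(1-s)$.

\subsection{Strong switchover}

\subsubsection{Lemmas for small $\beta$}

Lemma~\ref{l:small} is the case $B=V$ of the following statement.

\begin{lemma}\label{l:smallB}
If $B$ is a union of components of $G$, then
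\begin{align*}
F_B(\beta)\ge\beta\Big(&2(\sigma-s)\kappa\,e(B\cap C)
-s(1-s)\sum_{v\in B\cap P}\deg(v)\\
&-\frac{|E|}n-2\sum_{v\in B}\deg(v)\min\{1,\beta\deg(v)\}\Big).
\end{align*}
\end{lemma}

\begin{proof}
Fix a seed set, and call an edge \emph{split} if exactly one of its ends is a seed.
In a component of $G^\beta$, compare the number of infected non-seeds with the number
of open split edges. They are equal if the component has at most one open edge. In
any case, both lie between $0$ and the number of its open edges. Their totals over
$B$ therefore differ by at most the number of open edges in $B$ that touch another
open edge. The expectation of this number is at most
\[
\beta\sum_{v\in B}\deg(v)\min\{1,\beta\deg(v)\},
\]
and we incur this error once for each seeding.

An edge is split by $\S_V$ with probability
$2s(1-s)\frac n{n-1}\le2s(1-s)+\frac1n$. It is split by $\S_C$ with probability at
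least $2\sigma(1-\sigma)$ if both its ends are in $C$, and with probability
$\sigma\ge s(1-s)$ if exactly one is. Apart from the term $1/n$, the difference of the
two probabilities is thus at least $2\sigma(1-\sigma)-2s(1-s)=2(\sigma-s)\kappa$ for
an edge inside $C$, and at least $-js(1-s)$ for an edge with $j\ge1$ ends in $P$.
Summing over the edges in $B$ and multiplying by $\beta$ gives the lemma.
\end{proof}

\subsubsection{Lemmas for large $\beta$}

\begin{lemma}\label{l:potential}
Let $H$ be a multigraph, $p\ge1$ and $\mu=1-2^{-p-1}$. Summing over the components of
$H^\beta$, we have
\[
\E\sum_K|K|^{-p}\le\gamma^{\mu\lambda}|H|+\omega_\lambda(H).
\]
\end{lemma}

\begin{proof}
Open the edges at independent exponential times of mean $1$. At time $t$ we see
$H^\beta$ with $\gamma=e^{-t}$. Let $\phi(t)$ be the expectation in question. When an
edge joins two components of sizes $x$ and $y$, the sum decreases by
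\[
x^{-p}+y^{-p}-(x+y)^{-p}\ge\mu(x^{-p}+y^{-p}),
\]
by the convexity of $x^{-p}$. Writing $\partial K$ for the number of edges of $H$
that leave $K$, we get
\[
\phi'(t)\le-\mu\,\E\sum_K|K|^{-p}\,\partial K
\le-\mu\lambda\big(\phi(t)-\omega_\lambda(H)\big),
\]
because the components with $\partial K<\lambda$ contribute at most
$\omega_\lambda(H)$ to $\sum_K|K|^{-p}$. Hence
$e^{\mu\lambda t}(\phi(t)-\omega_\lambda(H))$ is nonincreasing. Its value at $t=0$ is
at most $|H|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:large}]
Each component $K$ of $G^\beta$ that meets $C$ contains a component $K'$ of
$G[C]^\beta$, and $w(K)\le A|K|^{-p}\le A|K'|^{-p}$ by \eqref{eq:w}. By
Lemma~\ref{l:potential}, these components contribute at most
$A(\gamma^{\mu\lambda}r+\omega_\lambda(G[C]))$ to \eqref{eq:sum}. All other components
have nonpositive weight. Among them, the isolated peripheral nodes contribute
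$-s\sum_{v\in P}\gamma^{\deg(v)}$, which is at most $-s(1-c)\gamma^bn$ by Jensen's
inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The bound on $s$ implies $s\le1/2$ and $b\le d$, and so $|E|\le dn$. By
\eqref{eq:slope},
\[
s(1-c)\big(d\kappa-b(1-s)\big)\ge\eps^3d/2 .
\]
Take $T$ from the definition of hub-freeness with $\theta=\eps^3/16$. Put
$t=\min\{1/3,\eps^3/(32T)\}$ and $\beta_1=t/d$. All but $o(r)$ nodes of $G[C]$ have
degree at least $\lambda$, so $d\ge(1-o(1))\lambda$ and $\beta_1<1/(2\lambda)$ for
large $n$. A node of degree at most $T|E|/n$ has $\beta_1\deg(v)\le Tt$. Therefore
\[
\sum_v\deg(v)\min\{1,\beta_1\deg(v)\}\le(\theta+2Tt)|E|\le\eps^3dn/8,
\]
and Lemma~\ref{l:small} gives $\Delta(\beta_1)\ge t\eps^3n/4-t$.

Next fix $p$ so large that $\mu>1/(1+\eps)$. The constant $A$ in Lemma~\ref{l:large}
is bounded in terms of $\eps$. For $\beta_2=1-\tau^{1/\lambda}$ that lemma gives
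\[
\Delta(\beta_2)\le\big(A\tau^{\mu}-\eps^2\tau^{1/(1+\eps)}+o(1)\big)n .
\]
For a small fixed $\tau\in(0,1/2]$, the right side is at most $-\delta n$ with a fixed
$\delta>0$. Finally, $\beta_2\ge(1-\tau)/\lambda>\beta_1$.
\end{proof}

\subsection{Sharpness}

If \eqref{eq:criterion} holds, then Theorem~\ref{t:main} applies to every sequence of
the given type. The other direction of Theorem~\ref{t:exact} follows from
Lemmas~\ref{l:many} and~\ref{l:lowconn}. In both lemmas the parameters are fixed as
in that theorem.

\subsubsection{Too many seeds}

\begin{lemma}\label{l:many}
If $d\kappa\le b(1-s)$, then some sequence of type $(\lambda,d,b,c,s)$ with bounded
second moment satisfies $\sup_\beta\Delta(\beta)=o(n)$.
\end{lemma}

\begin{proof}
Let $G[C]$ be a uniform random simple graph with a prescribed degree sequence
consisting of the values $\lfloor d\rfloor$ and $\lceil d\rceil$, with mean $d+o(1)$.
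Let $G[P]$ be an Erd\H os--R\'enyi graph with edge probability $b/|P|$. There are no
edges between $C$ and $P$.

We use the standard fact that in both graphs the frequencies of rooted balls of any
fixed radius converge in probability to those of a branching process tree
\cite[Chapters 2 and 4]{vdH}. For $G[P]$ the offspring distribution is Poisson with
mean $b$. For $G[C]$ the root has $J\in\{\lfloor d\rfloor,\lceil d\rceil\}$ children,
where $\E J=d$. The numbers of children of the other nodes are independent copies of
a variable $J'\in\{\lfloor d\rfloor-1,\lceil d\rceil-1\}$. Fix a sequence of outcomes
along which these frequencies converge, the average degree of $G[P]$ tends to $b$,
and the second moment stays bounded.

For fixed $\ell$, only $o(n)$ central nodes lie on cycles of length at most $\ell$. A
nonempty set $X\subseteq C$ that induces a forest is left by at least
$\lfloor d\rfloor|X|-2(|X|-1)\ge\lambda$ edges. So the sequence has the required type.

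Percolate both trees, and mark their nodes independently with probability $x$. Let
$f(x)$ and $h(x)$ be the probabilities that the open component of the root contains a
mark, in the central and in the Poisson tree. A component with more than $\ell$ nodes
is missed by the seeds of its region with probability at most $e^{-s\ell}+o(1)$, and
smaller components are determined by balls of radius $\ell$. Hence, uniformly in
$\beta$,
\[
\frac{\Delta(\beta)}n\to c\big(f(\sigma)-f(s)\big)-(1-c)h(s)=s(1-c)(Q-R),
\]
where $Q=(f(\sigma)-f(s))/(\sigma-s)$ and $R=h(s)/s$. It remains to show that $Q\le R$
for every $\beta$.

The branching recursion $1-h(s)=(1-s)e^{-b\beta h(s)}$ says that
\begin{equation}\label{eq:R}
R=\chi(\beta R),\qquad\text{where}\quad\chi(u)=1+\frac{1-s}{s}\big(1-e^{-bsu}\big).
\end{equation}
Let $m(x)$ be the probability that a non-root node of the central tree is connected
to a mark within its own subtree. Then
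\[
1-m(x)=(1-x)\E(1-\beta m(x))^{J'},\qquad 1-f(x)=(1-x)\E(1-\beta m(x))^{J}.
\]
Put $Q'=(m(\sigma)-m(s))/(\sigma-s)$ and $u=\beta Q'$. We have $m(x)=1-\E(1-x)^Y$,
where $Y\in[1,\infty]$ is the size of the node's component in its subtree. So $m$ is
nondecreasing and $m(x)/x$ is nonincreasing, which gives $0\le Q'\le m(s)/s$. Thus for
some $\xi\ge0$,
\[
\beta m(s)=\xi+su,\qquad\beta m(\sigma)=\xi+\sigma u\le1 .
\]
The recursions now read $Q=\E\psi_J(\xi,u)$ and $Q'=\E\psi_{J'}(\xi,u)$, where
\[
\psi_j(\xi,u)=\frac{(1-s)(1-\xi-su)^j-(1-\sigma)(1-\xi-\sigma u)^j}{\sigma-s}.
\]

We bound $\psi_j$ for $j\ge2$ on the region $\xi,u\ge0$, $\xi+\sigma u\le1$. It is
nonincreasing in $\xi$, because $s<\sigma$. Also $\psi_j(0,0)=1$, and for
$\sigma u<1$,
\begin{align*}
\frac{\partial\psi_j}{\partial u}(0,u)={}&j\big((1-su)(1-\sigma u)\big)^{j-1}\\
&\times\frac{\sigma(1-\sigma)(1-su)^{1-j}-s(1-s)(1-\sigma u)^{1-j}}{\sigma-s}.
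\end{align*}
The last fraction equals $\kappa$ at $u=0$, and its numerator has derivative
\[
(j-1)s\sigma\big((1-\sigma)(1-su)^{-j}-(1-s)(1-\sigma u)^{-j}\big)\le0 .
\]
Let $\rho=\min\{1,b/d\}$, so that $\kappa\le\rho(1-s)$ by hypothesis. Since
$2(j-1)\ge j$, the partial derivative is at most $j\rho(1-s)e^{-jsu}$. Integration
gives
\[
\psi_j(\xi,u)\le1+\frac{1-s}s\,\rho\big(1-e^{-jsu}\big).
\]

The right side is increasing and concave in $j$. Both $J$ and $J'$ are at least $2$
and have mean at most $d$. Moreover,
$\rho(1-e^{-dsu})\le1-e^{-\rho dsu}\le1-e^{-bsu}$. It follows that
\[
Q\le\chi(\beta Q')\qquad\text{and}\qquad Q'\le\chi(\beta Q').
\]
As $\chi$ is concave and $\chi(0)=1$, the function $\chi(\beta y)/y$ is strictly
decreasing for $y>0$. So the second inequality and \eqref{eq:R} give $Q'\le R$. The
first then gives $Q\le\chi(\beta R)=R$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:old}]
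Put $a=b_{\max}+\eps$. By Remark~\ref{r:conn} we may take $\lambda=\lceil a\rceil$. A
random bisection of $C$ cuts a fraction $1/2+o(1)$ of the edges of $G[C]$ on average,
so expansion implies $d\ge2a-o(1)$, as observed in \cite{KLMO}. Hence
$c(1-b/d)\ge c/2+c\eps/(2a)-o(1)$. The condition $s\le c/(2+c)$ means
$s/(1-s)\le c/2$. So Theorem~\ref{t:main} applies, with a smaller $\eps$.

If $s>c/(2+c)$, choose $0<\rho<\rho'<1/2$ with $s/(1-s)\ge c(1-\rho)$. Bollob\'as
\cite{Bol} proved that, for a large enough fixed integer $d$, a random $d$-regular
graph has edge-expansion $(\rho'd,0)$ with probability tending to $1$. The
construction in Lemma~\ref{l:many} with this $d$ and $b=\rho d$ gives the
counterexample.
\end{proof}

\subsubsection{Too little connectivity}

\begin{lemma}\label{l:lowconn}
If $d\kappa>b(1-s)$ and $\lambda\le b$, then some sequence of type $(\lambda,d,b,c,s)$
with bounded degrees satisfies $\inf_\beta\Delta(\beta)\ge-o(n)$.
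\end{lemma}

We attach the periphery to small dense parts of the center. Such a part may favor
uniform seeding in the range of $\beta$ where it starts to percolate. We therefore use
many parts, for which these ranges are disjoint.

\begin{proof}
The hypotheses imply $\kappa>0$ and $d>b\ge\lambda$. Let $N$ and $M\ge\lambda$ be large
fixed integers, to be chosen later, and put $M_1=M$ and $M_{i+1}=M_i^4$. Constants in
$O(\cdot)$ depend only on the type. Terms $o(n)$ may depend on $M$ and $N$, but they
are uniform in $\beta$.

\emph{Construction.} The graph has components $B_0,B_1,\dots,B_N$. For $i\ge1$ let
$B_i=Z_i\cup P_i$, where $P_1,\dots,P_N$ is an equitable partition of $P$, and
$Z_i\subset C$ has size
\[
|Z_i|=\frac{(d-\lambda)r}{N(2M_i-\lambda)}+O(1).
\]
Arrange $Z_i$ in a cycle and join any two nodes at distance at most $M_i$. This graph
is $2M_i$-regular. It is almost $2M_i$-edge-connected, since a set of bounded size
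leaves a long gap in the cycle and sends at least $M_i$ edges into each end of the gap.
Join each node of $P_i$ to $\lfloor b\rfloor$ or $\lceil b\rceil$ nodes of $Z_i$, with
mean $b+o(1)$, spreading these edges evenly over $Z_i$. Then $e(B_i)=O(n/N)$, and the
degrees in $B_i$ are $O(M_i)$.

The rest of the center is $B_0$, so $|B_0|=r-O(n/M)$. We choose the $O(1)$ terms above
so that $2\lambda$ divides $|B_0|$. Take a $\lambda$-regular $\lambda$-connected graph
on $|B_0|/\lambda$ nodes, for instance a Harary graph. Replace each node by a
$\lambda$-clique whose members inherit one edge each, and place the resulting
$\lambda$-regular graph on $B_0$. It is $\lambda$-edge-connected. Indeed, a cut with
fewer than $\lambda$ edges must divide a clique, which takes at least $\lambda-1$
edges. The cut then has no other edges, so the original graph would have a cut node.

The average degree of $G[C]$ is $d+o(1)$, and the sequence has the required type.

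\emph{Two estimates valid for all $\beta$.} Every subset of $B_0$ has nonnegative
weight. Each of the cliques is a component of $G^\beta$ with probability at least
$\beta^{\lambda-1}\gamma^\lambda$. Counting only these cliques and the isolated nodes,
and writing $g=(1-s)^\lambda-(1-\sigma)^\lambda>0$, we get
\begin{equation}\label{eq:B0}
\Delta_{B_0}(\beta)\ge|B_0|\gamma^\lambda\big(\sigma-s+g\beta^{\lambda-1}\big)-o(n).
\end{equation}
Let $i\ge1$. A component of $G^\beta$ in $B_i$ that misses $Z_i$ is a single peripheral
node, whose degree is at least $\lfloor b\rfloor\ge\lambda$. A component with $j\ge1$
nodes in $Z_i$ has size $O(M_ij)$, so its weight is at least
$-O(M_ije^{-\sigma j})\ge-O(M_i/j)$. Apply Lemma~\ref{l:potential} to $G[Z_i]$, with
$p=1$ and connectivity $2M_i$. Since $M_i|Z_i|=O(n/N)$, we obtain
\begin{equation}\label{eq:Bi}
\Delta_{B_i}(\beta)\ge-s|P_i|\gamma^\lambda-O(n/N)\gamma^{M_i}-o(n).
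\end{equation}

\emph{Small $\beta$.} Put $\alpha=\min\{d\kappa-b(1-s),\lambda\kappa\}>0$. By
Lemma~\ref{l:smallB},
\[
F_{B_0}(\beta)\ge\beta n\big(s(1-c)\lambda\kappa-O(\beta+1/M)\big)-o(n).
\]
We claim that if $i\ge1$ and $\beta\notin(M_i^{-2},M_i^{-1/2})$, then
\begin{equation}\label{eq:outside}
F_{B_i}(\beta)\ge\frac{\beta n}N
\Big(s(1-c)(\alpha-\lambda\kappa)-O(M^{-1/2})\Big)-o(n).
\end{equation}
For $\beta\le M_i^{-2}$ this follows from Lemma~\ref{l:smallB}, which gives
\[
F_{B_i}(\beta)\ge\frac{\beta n}N
\Big(s(1-c)\big((d-\lambda)\kappa-b(1-s)\big)-O(\beta M_i)\Big)-o(n).
\]
For $\beta\ge M_i^{-1/2}$ we have $\gamma^{M_i}=O(1/M_i)$. Subtracting
$\Delta_{B_i}(0)=(\sigma-s)|Z_i|-s|P_i|$ from \eqref{eq:Bi} gives
$F_{B_i}(\beta)\ge-O(n/(NM_i))-o(n)$. This implies \eqref{eq:outside}, because
$1/M_i\le\beta M^{-1/2}$ and $\alpha\le\lambda\kappa$.

The excluded intervals are disjoint. So for a given $\beta$ at most one index $i$ is
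not covered by \eqref{eq:outside}, and for this index
$F_{B_i}(\beta)\ge-O(\beta n/N)$ by \eqref{eq:trivial}. Summing over $i$, we get
\[
\Delta(\beta)\ge\beta n\big(s(1-c)\alpha-O(\beta+1/N+M^{-1/2})\big)-o(n).
\]
Hence we can fix $N$ and $\beta_0>0$ such that, for every large enough $M$, we have
$\Delta(\beta)\ge-o(n)$ on $[0,\beta_0]$.

\emph{Large $\beta$.} For $\beta\ge\beta_0$, add \eqref{eq:B0} and the inequalities
\eqref{eq:Bi}. The terms $c(\sigma-s)$ and $s(1-c)$ cancel, leaving
\[
\Delta(\beta)\ge n\gamma^\lambda\Big(cg\beta_0^{\lambda-1}
-O\big(1/M+(1-\beta_0)^{M-\lambda}\big)\Big)-o(n).
\]
The bracket is positive when $M$ is large enough.
\end{proof}

\subsubsection{The remaining hypotheses}

\begin{proof}[Proof of Proposition~\ref{p:hubs}]
(a) Given that $|\S_V\cap C|=j$, the set $\S_V\cap C$ is distributed as a random
$j$-subset of $\S_C$. So it meets a set $K$ with probability at least
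$(j/k)(1-\pi_C(K))$. Averaging over $j$ gives $1-\pi_V(K)\ge c(1-\pi_C(K))$, and
therefore $w(K)\le(1-c)|K|$.

(b) Call the nodes in the class of size $a$ hubs. A set $X\subset C$ with $j$ hubs and
$x\le r/2$ other nodes is left by $ax+j(r-a-2x)\ge a|X|-2a^2$ edges of $G[C]$. This
proves the expansion. At most $a$ components of $G^\beta$ contain a hub, and each has
weight at most $1/s$ by \eqref{eq:w}. All other components are single nodes, and they
contribute
\[
(r-a)(\sigma-s)\gamma^a-(n-r)s\gamma^b\le s(1-c)n(\gamma^a-\gamma^b)\le0 .\qedhere
\]
\end{proof}

\subsection{Small seed sets}

Mark each node with probability $s$, independently of the other nodes and of
$G^\beta$. Let $I$ be the union of the components of $G^\beta$ that contain a mark, and
let $K_v$ be the component of $v$. If $v\notin I$, let $D_\ell(v)$ count the edges $xy$
of $G$ such that $x\in K_v$, $y\notin K_v$, and $y$ has distance at most $\ell$ from
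$I$ in $G-K_v$. If $v\in I$, put $D_\ell(v)=0$.

\begin{lemma}\label{l:pivotal}
For every graph, every node $v$, every integer $\ell\ge0$ and every $\beta>0$,
\[
\E D_\ell(v)\le\beta^{-\ell-1}s^{-1/2}.
\]
\end{lemma}

\begin{proof}
First let $\ell=0$. Then $D_0(v)$ counts the closed edges that are pivotal for the
increasing event $\mathcal A=\{v\in I\}$. If $X_e$ indicates that $e$ is open, then
$\E(1_{\mathcal A}(X_e-\beta))=\beta\,\P(e\text{ is closed and pivotal})$. Hence
\[
\beta\,\E D_0(v)=\E\Big(1_{\mathcal A}\sum_e(X_e-\beta)\Big).
\]
Explore $K_v$ from $v$. At each step, query an unqueried edge from a reached node to an
unreached one, and look at the mark of every node as it is reached. Stop when a mark
is found or no such edge remains. This determines $\mathcal A$, and the unqueried edges
keep their original distribution. So we may restrict the sum to the queried edges.

The restricted sum is a stopped martingale. Its second moment is $\beta\gamma$ times
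the expected number of queries, which equals $\gamma$ times the expected number of
open edges found. Each such edge reveals a new node, which is marked with probability
$s$, so this last expectation is at most $1/s$. The Cauchy--Schwarz inequality gives
$\beta\,\E D_0(v)\le s^{-1/2}$.

For general $\ell$, condition on $K_v=K$ and $v\notin I$. The edges and marks of $G-K$
keep their distribution, and they determine $I$. Let $y\notin K$, and let $W$ be the
ball of radius $\ell$ around $y$ in $G-K$. If $I$ meets $W$, then some $z\in W$ is
joined to a mark by an open path, possibly of length zero, that uses no edge of
$G[W]$. Choose such a $z$ without looking at the edges of $G[W]$. A shortest path from
$y$ to $z$ in $G-K$ lies in $W$, and it is open with probability at least
$\beta^\ell$. Thus, under the conditioning,
\[
\P(y\in I)\ge\beta^\ell\,\P(I\cap W\ne\emptyset).
\]
Summing over the edges $xy$ that leave $K$ and averaging over $K$, we obtain
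$\E D_0(v)\ge\beta^\ell\,\E D_\ell(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nofew}]
Fix $\eta\in(0,1)$. For $\beta\le\eta$ we have $\Delta(\beta)\le\eta|E|$ by
\eqref{eq:trivial}, so let $\beta\ge\eta$. Call a component $K$ \emph{medium} if
$\eta\le s|K|\le1/\eta$, and let $Y$ be the number of central nodes in medium
components. Since $xe^{-x}\le\min\{x,1/x\}$, the second bound in \eqref{eq:w} gives
\begin{equation}\label{eq:medium}
\Delta(\beta)\le\eta n+\E Y/c .
\end{equation}
As $\eta$ is arbitrary, it suffices to prove that $\P(Y\ge\eta n)\to0$ uniformly in
$\beta\ge\eta$.

Let $U$ be the union of the medium components without a mark. Given $G^\beta$, the
medium components receive marks independently, with probabilities that are bounded
away from $0$ and $1$ in terms of $\eta$. The conditional variance of $|U\cap C|$ is at
most $n/(\eta s)=n^2/(\eta k)=o(n^2)$. By Chebyshev's inequality, there is a
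$q=q(\eta)>0$ such that the event
\[
\mathcal B=\{|U\cap C|>qn\ \text{ and }\ |I\cap C|>qn\}
\]
satisfies $\P(\mathcal B)\ge\P(Y\ge\eta n)-o(1)$.

Suppose that $\mathcal B$ occurs and $n$ is large. By expansion, every cut of $G[C]$
that separates $U\cap C$ from $I\cap C$ has at least $aqn$ edges. Menger's theorem
gives at least $aqn$ edge-disjoint paths from $U$ to $I$. Since $|E|=O(n)$, at least
half of them have length at most a constant $\ell$.

On each of these short paths, let $x$ be the last node in $U$ and $y$ the next node.
The edge $xy$ is counted by $D_\ell(v)$ for every $v\in K_x$, and $|K_x|\ge\eta/s$. So
on $\mathcal B$,
\[
\sum_vD_\ell(v)\ge\frac{\eta aqn}{2s}.
\]
By Lemma~\ref{l:pivotal}, the left side has expectation at most
$\eta^{-\ell-1}s^{-1/2}n$. Markov's inequality yields
$\P(\mathcal B)=O(\sqrt s)=o(1)$.
\end{proof}

\section{Application: networks of towns with few seeds}\label{sec:appl}

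In view of \eqref{eq:medium}, strong switchover with few seeds needs a center that can
fall apart into pieces of size about $n/k$. We consider networks of communities that
are well connected inside and joined by few edges. The condition $\lambda>b$ then
reappears at the level of communities.

\begin{theorem}\label{t:towns}
Fix $\eps>0$ and an integer $a\ge2$. Let $k\to\infty$, $k=o(n)$ and $L=n/k$. Assume
the following.
\begin{itemize}
\item[\rm(i)] The center is partitioned into \emph{towns}. Each town has at least
$\eps L$ nodes and induces a graph with edge-expansion $(a,0)$. The towns of size at
most $L/\eps$ cover at least $\eps n$ nodes.
\item[\rm(ii)] In total, $O(k)$ edges of $G$ leave the towns. The multigraph $H$
obtained from $G[C]$ by contracting each town to a node is almost $a$-edge-connected.
\item[\rm(iii)] The graph $G[P]$ has maximum degree at most $a$ and contains at least
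$\eps k$ disjoint sets, called \emph{villages}. Each village has at least $\eps L$
nodes, induces a graph with edge-expansion $(\eps,0)$, and is left by fewer than $a$
edges of $G$.
\end{itemize}
Then the sequence exhibits strong switchover, with fixed $\beta_1<\beta_2$.
\end{theorem}

For an example with $a=4$, take $k$ towns and $k$ villages of a common even size that
tends to infinity. Let the towns be regular graphs of fixed degree with edge-expansion
$(4,0)$, and let the villages be cubic expanders. Arrange the towns in a cycle with two
edges between neighbors, and join each village to its own town by one edge. This gives
connected graphs of bounded degree that exhibit strong switchover with $k\sim\sqrt n$
seeds, with $k\sim\log n$ seeds, or with $k$ growing arbitrarily slowly.

The \emph{core} of a percolated graph is the component that contains more than half of
its nodes. If there is no such component, the core is empty.

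\begin{lemma}\label{l:core}
Let $T$ be a graph with edge-expansion $(h,0)$, where $h>0$. Suppose that $0<y\le1$ and
$\gamma+\beta y^{h+1}\le y$. Then each node lies outside the core of $T^\beta$ with
probability at most $y^h$.
\end{lemma}

\begin{proof}
Explore the component of the node, always querying an edge from a reached node to an
unreached one. If $i$ open and $j$ closed edges have been found, consider $y^{hi-j}$.
This is a nonnegative supermartingale starting at $1$, since
$\beta y^h+\gamma/y\le1$. If the exploration ends with $i+1\le|T|/2$ nodes, then
$j\ge h(i+1)$, so the final value is at least $y^{-h}$. Markov's inequality completes
the proof.
\end{proof}

If $\beta>1/(h+1)$, then some $y<1$ satisfies the hypothesis, as we see by
differentiating at $y=1$. If $(2\gamma)^h\le1/2$, then $y=2\gamma$ does.

\begin{proof}[Proof of Theorem~\ref{t:towns}]
Note that $\eps\le c\le1-\eps^2$ and $|H|\le k/\eps$. By the core of a town or village
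$T$ we mean the core of $G[T]^\beta$.

\emph{Small $\beta$.} Take $\beta=1/a$. Counting paths shows that the component of a
given node in $G[P]^\beta$ has expected size at most
$1+\sum_{j\ge1}a(a-1)^{j-1}a^{-j}=a+1$.

We first show that the negative terms in \eqref{eq:sum} contribute $-O(k)$ at worst. A
component $K\subseteq P$ has $w(K)\ge-s|K|^2$, so these components contribute at least
$-(a+1)k$. If $K'=K\cap C$ is nonempty, then $\pi_C(K)\le\pi_V(K')$, and so
\begin{align*}
-w(K)&\le|K|\big(\pi_V(K')-\pi_V(K)\big)
\le|K\cap P|+|K'|\pi_V(K')\frac{k|K\cap P|}{n-|K'|}\\
&\le\Big(1+\frac1{1-c}\Big)|K\cap P| .
\end{align*}
Here we used $|K'|\pi_V(K')\le1/s$. Every peripheral node of such a component is joined
in $G[P]^\beta$ to an end of one of the $O(k)$ edges between $C$ and $P$. The expected
number of these nodes is therefore $O(k)$.

At least $\eps^2k$ towns have size at most $L/\eps$. By (ii), at least half of them are
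left by $O(1)$ edges each. By Lemma~\ref{l:core}, with probability bounded away from
zero, such a town has a nonempty core $K$ and all edges leaving the town are closed.
Then $K$ is a component of $G^\beta$, and $x=s|K|$ lies in $[\eps/2,1/\eps]$. We have
\[
\pi_C(K)\le e^{-x/c},\qquad
\pi_V(K)\ge\Big(1-\frac{|K|}{n-k}\Big)^k=e^{-x}-o(1),
\]
so $w(K)=\Omega(L)$. Altogether, $\Delta(1/a)\ge\Omega(kL)-O(k)=\Omega(n)$.

\emph{Large $\beta$.} Let $\gamma$ be a small constant. The implied constants below do
not depend on $\gamma$. Fix $p\ge1$ such that $\mu a\ge a-1/2$, where
$\mu=1-2^{-p-1}$. We split \eqref{eq:sum} into three parts.

Components inside $P$ have nonpositive weight. With probability at least
$\gamma^{a-1}/2$, a given village has a nonempty core and all edges leaving the village
are closed. This core is then a component of weight at most
$-(\eps L/2)(1-e^{-\eps/2})$. So the first part is at most $-\Omega(\gamma^{a-1}n)$.

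A component that meets $C$ but no town core has weight at most $|K\cap C|/c$ by
\eqref{eq:w}. By Lemma~\ref{l:core}, these components contribute at most
$(2\gamma)^an$.

A component $K$ that contains $j(K)\ge1$ nonempty town cores has
$s|K|\ge\eps j(K)/2$. So $w(K)\le O(L\,j(K)^{-p})$ by \eqref{eq:w}. The open edges
between towns form $H^\beta$. Obtain $H'$ from $H^\beta$ by deleting every edge that
has an end outside the core of its town. By Lemma~\ref{l:core}, the expected number of
deleted edges is $O(\gamma^ak)$. Each deletion increases the sum of $|X|^{-p}$ over the
components $X$ by at most $2$.

If $K$ contains the nonempty core of a town, then all towns in the same component of
$H'$ have nonempty cores contained in $K$. Hence, by Lemma~\ref{l:potential},
\[
\E\sum_Kj(K)^{-p}\le\E\sum_{X\text{ in }H'}|X|^{-p}
\le\gamma^{\mu a}|H|+\omega_a(H)+O(\gamma^ak).
\]
The right side is $O(\gamma^{a-1/2}k)+o(k)$. Adding the three parts gives
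\[
\Delta(\beta)\le\big(O(\gamma^{a-1/2})-\Omega(\gamma^{a-1})+o(1)\big)n .
\]
For a small enough fixed $\gamma$, this is at most $-\delta n$ with a fixed $\delta>0$.
\end{proof}

\section{Concluding remarks}

For a linear number of seeds, Theorem~\ref{t:exact} determines when the five parameters
$\lambda,d,b,c,s$ force strong switchover. It concerns classes of graphs: an individual
sequence may violate \eqref{eq:criterion} and still exhibit the phenomenon. The
sufficient condition also holds when $\lambda=1$ or $d<3$, but we have not shown that
it is exact there.

For sublinear seed sets, Theorems~\ref{t:nofew} and~\ref{t:towns} give an obstruction
and a sufficient condition, not a characterization. They leave out bounded $k$ and
centers of size $o(n)$. It would be interesting to find a deterministic condition that
produces components of size $\Theta(n/k)$ without prescribing the towns in advance,
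and that can be checked on the geometric networks studied in \cite{OCKLK}.

\begin{thebibliography}{99}

\bibitem{AKN}
M.~Aizenman, H.~Kesten and C.M.~Newman: Uniqueness of the infinite cluster and
continuity of connectivity functions for short and long range percolation,
{\it Comm.\ Math.\ Phys.} {\bf 111} (1987), 505--531.

\bibitem{ABS23}
Y.~Alimohammadi, C.~Borgs and A.~Saberi: Locality of random digraphs on expanders,
{\it Ann.\ Probab.} {\bf 51} (2023), 1249--1297.

\bibitem{ABS04}
N.~Alon, I.~Benjamini and A.~Stacey: Percolation on finite graphs and isoperimetric
inequalities, {\it Ann.\ Probab.} {\bf 32} (2004), 1727--1745.

\bibitem{BS}
I.~Benjamini and O.~Schramm: Percolation beyond $\mathbb Z^d$, many questions and a few
answers, {\it Electron.\ Commun.\ Probab.} {\bf 1} (1996), 71--82.

\bibitem{Bol}
B.~Bollob\'as: The isoperimetric number of random regular graphs,
{\it European J.\ Combin.} {\bf 9} (1988), 241--244.

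\bibitem{vdH}
R.~van der Hofstad: {\it Random Graphs and Complex Networks, Volume 2}, Cambridge
University Press, 2024.

\bibitem{Karger}
D.R.~Karger: A randomized fully polynomial time approximation scheme for the
all-terminal network reliability problem, {\it SIAM J.\ Comput.} {\bf 29} (1999),
492--514.

\bibitem{KLMO}
D.~Keliger, L.~Lov\'asz, T.F.~M\'ori and G.~\'Odor: Switchover phenomenon for general
graphs, {\it J.\ Graph Theory} {\bf 108} (2025), 560--581; arXiv:2304.11971.

\bibitem{LP}
M.V.~Lomonosov and V.P.~Polesskii: Lower bound of network reliability,
{\it Problems of Information Transmission} {\bf 8} (1972), 118--123.

\bibitem{OS}
R.~O'Donnell and R.A.~Servedio: Learning monotone decision trees in polynomial time,
{\it SIAM J.\ Comput.} {\bf 37} (2007), 827--844.

\bibitem{OCKLK}
G.~\'Odor, D.~Czifra, J.~Komj\'athy, L.~Lov\'asz and M.~Karsai: Switchover phenomenon
induced by epidemic seeding on geometric networks, {\it Proc.\ Natl.\ Acad.\ Sci.\ USA}
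{\bf 118} (2021), e2112607118.

\bibitem{OCKLK2}
G.~\'Odor, D.~Czifra, J.~Komj\'athy, L.~Lov\'asz and M.~Karsai: Longer-term seeding
effects on epidemic processes: a network approach, {\it Scientia et Securitas} {\bf 2}
(2022), 409--417.

\end{thebibliography}
\end{document}
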